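# Mass–radius relation and lensing properties of Bose–Einstein condensate dark matter halos beyond the Thomas–Fermi approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic descriptions of Bose–Einstein condensate dark matter halos usually neglect the quantum pressure, which reduces the halo to a polytrope of index $n=1$. We retain this term and obtain results valid for every halo mass $M$ and every repulsive scattering length. We prove that the radius enclosing any fixed fraction of the mass decreases strictly with $M$, with logarithmic slope between $-1$ and $0$. The slopes of the central density and of the central surface density lie between $1$ and $4$, and between $1$ and $3$, respectively. All six constants are optimal. The polytropic formulas for the enclosed mass, rotation velocity and deflection angle are shown to be strict upper bounds at every radius. There is a single threshold mass for strong lensing, and an off-axis source has at most three images. Finally, the virial theorem gives an explicit error bound for the Thomas–Fermi approximation.

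*Keywords:* Bose–Einstein condensate; dark matter halos; mass–radius relation; gravitational lensing.

## 1. Introduction

A cold, dilute gas of bosons can be described by one macroscopic wave function. If dark matter is in such a state, a halo is held up against gravity by the repulsion between its particles and by the quantum pressure. Its structure then depends only on its total mass $M$, the particle mass $m_\chi$ and the scattering length $l_a$.

Without repulsion the size of the halo scales as $1/M$ [1]. Without quantum pressure, that is, in the Thomas–Fermi (TF) approximation, the halo is the $n=1$ polytrope [2]

$$
\rho_{TF}(r)=\frac{\pi M}{4R^3}\frac{\sin kr}{kr}\quad(r\le R),\qquad R=\frac{\pi}{k},\qquad k^2=\frac{Gm_\chi^3}{\hbar^2l_a}.\tag{1}
$$

Harko and Lobo [3,4] derived the mass distribution, lensing properties and virial relations of this profile, and gave an order-of-magnitude condition for its validity. The TF threshold for multiple imaging was studied in [5].

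Much less is known between the two limits. Chavanis [6] connected them with a Gaussian trial function. Chavanis and Delfini [7] found numerically that the radius containing 99% of the mass decreases towards its TF value, and further numerical scaling laws appear in [8]. On the rigorous side, Molle, Moroz and Riey [9] proved that ground states exist for every mass and approach the two limiting profiles as $M\to0$ and $M\to\infty$. We know of no proof that the mass–radius relation is monotone, or that (1) bounds the true mass distribution at finite $M$.

It is not enough to argue that quantum pressure inflates the halo. The quantum force is proportional to the gradient of $\nabla^2\sqrt\rho/\sqrt\rho$. For the profile (1) this function equals $-k^2/2-(1/r-k\cot kr)^2/4$, which decreases with $r$. The neglected force thus points *inward* throughout the interior, and the net effect depends on its competition with the outward force near the edge.

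In this article we decide that competition. Let $\mathcal M(r)$ be the enclosed mass, $R_\theta$ the radius containing a fraction $\theta\in(0,1)$ of $M$, and $\rho_c$ and $\Sigma_0$ the central density and central surface density. For fixed $m_\chi$ and $l_a>0$ we show that

$$
-1<\frac{d\ln R_\theta}{d\ln M}<0,\qquad 1<\frac{d\ln\rho_c}{d\ln M}<4,\qquad 1<\frac{d\ln\Sigma_0}{d\ln M}<3,\tag{2}
$$

and that, for all $r>0$,

$$
\mathcal M(r)<\mathcal M_{TF}(r),\qquad \rho_c<\frac{\pi M}{4R^3}.\tag{3}
$$

Here $\mathcal M_{TF}=(M/\pi)(\sin kr-kr\cos kr)$ for $r\le R$, and $\mathcal M_{TF}=M$ beyond $R$.

We use the Lagrangian displacements of stellar pulsation theory [10] and oscillation arguments of the kind developed for fourth-order equations in [11]. The continuation in the coupling follows a strategy familiar from [12]. The decisive new step is the estimate in Lemma 6.

## 2. Condensate dark matter halos with quantum pressure

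### 2.1. General considerations

A static condensate obeys the Gross–Pitaevskii–Poisson equations

$$
-\frac{\hbar^2}{2m_\chi}\nabla^2\psi+\frac{4\pi\hbar^2l_a}{m_\chi}\psi^3+m_\chi V\psi=\mu\psi,\qquad \nabla^2V=4\pi G\rho,\tag{4}
$$

with $\rho=m_\chi\psi^2$ and $V(\infty)=0$. By a *halo* we mean a positive, spherically symmetric solution of finite mass and kinetic energy. Following [7], we set

$$
x=\frac r\ell,\qquad \ell=\frac{\hbar^2}{2GMm_\chi^2},\qquad \rho=\frac{M\,u^2}{4\pi\ell^3},\qquad g=\frac{4GM^2m_\chi l_a}{\hbar^2}=\frac1{k^2\ell^2}.\tag{5}
$$

Write $\nu=u^2$, $w=x^2\nu$ and $m(x)=\int_0^xw$, so that $m(\infty)=1$. Primes denote $d/dx$, $\Delta$ is the radial Laplacian, and integrals without limits run over $(0,\infty)$. Equations (4) become

$$
\Delta u=Qu,\qquad Q=g\nu+\phi+\lambda,\qquad \phi(x)=-\int_x^\infty\frac{m}{s^2}\,ds,\tag{6}
$$

where $\lambda$ is a constant. We allow $g\ge0$, and define

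$$
p=-\frac{u'}u,\qquad P=p-\frac1x=-\frac{w'}{2w},\qquad D=p'+\frac{2p}x,\qquad h=1+2g(Q+p^2).\tag{7}
$$

Direct differentiation gives

$$
Q'=g\nu'+\frac m{x^2},\qquad (x^2Q')'=wh,\tag{8}
$$

$$
D=p^2-Q,\qquad P'=p'+\frac1{x^2}=P^2-Q,\tag{9}
$$

$$
(wP')'=-wQ',\qquad (wp')'=-\nu\,\Omega,\qquad \Omega\equiv x^2Q'-2p.\tag{10}
$$

Halos are smooth by elliptic regularity. At large $x$ we have $\nu=O(x^{-2})$ and $\phi\sim-1/x$. Hence $\lambda>0$, since otherwise $(xu)''=Q\,xu$ would force $u$ to oscillate. As $xu$ is the decaying solution of this equation, $p\to\sqrt\lambda$ and $p'\to0$, and $w$ decays exponentially.

### 2.2. The shape of the density profile

**Lemma 1.** *Every halo has $p'>0$, so its density is decreasing and logarithmically concave. There is an $x_*\ge0$ such that $Q'<0$ on $(0,x_*)$, while $Q'>0$ and $h>0$ on $(x_*,\infty)$. Moreover, $x_*>0$ if and only if $2gQ(0)<-1$.*

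*Proof.* If $Q(0)\ge0$, Eq. (8) keeps $Q$ positive and increasing, and $u$ cannot decay. Hence $p'(0)=-Q(0)/3>0$. Let $(0,x_2)$ be the maximal interval on which $p'>0$. There the system

$$
(x^2Q')'=wh,\qquad h'=2gQ'+4gpp'
$$

has nonnegative couplings. Its source is positive if $g>0$, and $h\equiv1$ if $g=0$. Therefore, once $Q'\ge0$ and $h\ge0$ hold at a point of $[0,x_2)$, both functions are positive from there to $x_2$, and $h$ is nondecreasing. If $h(0)\ge0$, we take $x_*=0$.

If $h(0)<0$, then $Q'<0$ near the origin. Let $x_*$ be the first positive zero of $Q'$, which exists because $x^2Q'\to1$. Since $x^2p=\int_0^xs^2D\,ds$, we have

$$
D\ \text{increasing on }(0,x)\quad\Longrightarrow\quad D(x)\ge\frac{3p(x)}x\quad\Longrightarrow\quad p'(x)\ge\frac{p(x)}x.\tag{11}
$$

On $(0,x_*]$ we have $D'=2pp'-Q'>0$ as long as $p'>0$. Thus $p'$ cannot vanish there, and $x_*<x_2$. Also $h(x_*)\ge0$ by (8). In both cases, therefore, $Q'$ and $h$ are positive on $(x_*,x_2)$.

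Suppose that $x_2<\infty$. At $x_2$ we have $h>0$ and $\Omega\ge0$, the latter by (10). Let $(x_2,x_3)$ be the maximal interval on which $h>0$. On it $Q'>0$, and the equations

$$
\Omega'=wh-2p',\qquad (wp')'=-\nu\Omega
$$

show that $\Omega$ is positive and increasing, while $wp'$ is negative and decreasing.

If $x_3$ were finite, $h(x_3)=0$ would imply $g>0$ and $Q(x_3)<0$, and so $P'(x_3)>0$ by (9). At $x_3$ we would then have $Q'+2pp'>0$. This is immediate if $p\le0$, and for $p>0$ it follows from $Q'+2pp'\ge2p/x^2+2pp'=2pP'$. So $h'(x_3)>0$, which is impossible at the first zero of $h$. Hence $x_3=\infty$, contradicting $wp'\to0$. We conclude that $x_2=\infty$. ∎

### 2.3. Radial perturbations

Let $f=\delta m$ be a perturbation of the enclosed mass. Then $y=f'/w=\delta\nu/\nu$ and $\delta Q=(wy')'/2w$. The variation of $Q'-g\nu'-m/x^2$ at fixed $g$ is

$$
\mathcal Lf=-(Ty)'-\frac f{x^2},\qquad Ty=-\frac{(wy')'}{2w}+g\nu y.\tag{12}
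$$

Any two perturbations satisfy Green's identity

$$
\tfrac12wy_1'y_2'+gw\nu y_1y_2-\frac{f_1f_2}{x^2}=f_1\mathcal Lf_2+B(f_1,f_2)',\qquad B(f_1,f_2)=\tfrac12wy_1y_2'+f_1Ty_2.\tag{13}
$$

We introduce the displacement $\xi$ through $f=w\xi$, so that $y=\xi'-2P\xi$, and put $\eta=\xi/x$. We call $f$ *admissible* if

- $\xi$ is $C^1$ and piecewise smooth, and is smooth and odd near the origin;
- $\xi$, $\xi'$, $\xi''$ and $Ty$ grow at most polynomially.

For such perturbations no boundary terms arise at $0$ or $\infty$ in the integrations by parts below. Let $\mathcal H[f]$ be the integral of the left side of (13) with $f_1=f_2=f$.

**Lemma 2.** *For admissible $f$,*

$$
\mathcal H[f]=\int w\left[\frac{\xi''^2}2+\Big(2p'+\frac3{x^2}\Big)(\xi'-\eta)^2+(p'+g\nu)\xi'^2+2\Big(\frac px+g\nu\Big)\eta^2\right],\tag{14}
$$

$$
\int fQ'=\int w\Big(p'\xi'+\frac{2p}x\eta\Big).\tag{15}
$$

*In particular, $\mathcal H[f]>0$ unless $f=0$.*

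*Proof.* We use $y'=\xi''-2P\xi'-2P'\xi$, $w'=-2Pw$ and $Q''=2P'^2+2PP''-P'''$. Integrating the cross terms by parts gives

$$
\tfrac12\int wy'^2=\int w\left(\tfrac12\xi''^2+3P'\xi'^2+Q''\xi^2\right),
$$

$$
\int w\nu y^2=\int w\left[\nu\xi'^2+\Big(\frac{2\nu}{x^2}-\Delta\nu\Big)\xi^2\right].
$$

Since $f^2/x^2=w\nu\xi^2$ and $\Delta Q=g\Delta\nu+\nu$, it follows that

$$
\mathcal H[f]=\int w\left[\tfrac12\xi''^2+(3P'+g\nu)\xi'^2+2g\nu\eta^2-\frac{2Q'}x\xi^2\right].
$$

By (10), $\int wQ'\xi^2/x=\int wP'(2\xi'\eta-\eta^2)$. The total coefficient of $wP'$ is therefore $\xi'^2+2(\xi'-\eta)^2$. Now insert $P'=p'+x^{-2}$ and

$$
\int\nu\xi'^2=\int\nu(\xi'-\eta)^2+2\int w\frac px\eta^2,
$$

which gives (14). Equation (15) follows from $wQ'=2p\nu-(wp')'$, and positivity follows from Lemma 1. ∎

### 2.4. The sequence of equilibria

Before differentiating with respect to $M$, we must check that halos form one smooth family. The dimensionless energy is $E=K+gI-W$, with

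$$
K=\int wp^2=-\int wQ=\tfrac12\int wD,\qquad I=\tfrac12\int w\nu,\qquad W=\tfrac12\int\frac{m^2}{x^2}.\tag{16}
$$

Multiplying the first of Eqs. (8) by $xw$, and $Q$ by $w$, and integrating, we obtain

$$
2K+3gI=W,\qquad \lambda=3K+4gI,\qquad E=-K-2gI.\tag{17}
$$

Also $W\le\frac12\int m/x^2=\frac12\int wp\le\frac12\sqrt K$, so that $K\le1/16$ and $\lambda\le 2W\le1/4$.

**Lemma 3.** *For each $g\ge0$ there is one halo. It depends smoothly on $g$ in $H^2(\mathbb R^3)$, and $\partial_gm$ is admissible.*

*Proof.* Regard (6), with the mass constraint, as an equation for $(u,\lambda)\in H^2_{\rm rad}\times\mathbb R$. Its linearization is a compact perturbation of an isomorphism, because $\lambda>0$.

Let $v=\delta u$ solve the linearized problem, with or without a variation of $g$, and put $y=2v/u$. Both $Ty=-\delta\phi-\delta\lambda-\nu\,\delta g$ and $\nu y$ are bounded, so $(wy')'=O(w)$. The function $wy'=2x^2(uv'-vu')$ is integrable. Integration from infinity then gives $y'=O(1)$, $y=O(x)$ and $f=-\int_x^\infty wy=O(xw)$. Thus $f$ is admissible.

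If $\delta g=0$, then $\mathcal H[f]=\int f\mathcal Lf=0$, and so $v=0$ and $\delta\lambda=0$. The implicit function theorem therefore gives a unique local branch through each halo. Positivity persists along it, since $u$ belongs to the simple, isolated lowest eigenvalue of $-\Delta+gu^2+\phi$.

Along a branch, $0<dE/dg=I\le CK^{3/2}\le C'|E|$, by the Gagliardo–Nirenberg inequality. On bounded intervals of $g$, the quantity $\lambda\ge2|E|$ thus stays away from zero, and $u$ is bounded in $H^1$. The identity $u=-(-\Delta+\lambda)^{-1}(gu^3+\phi u)$, together with the compact embeddings of radial Sobolev spaces, gives compactness in $H^2$. Limits have unit mass, and are positive by the maximum principle.

Every branch therefore extends to all $g\ge0$. At $g=0$ there is exactly one positive radial solution of given mass [13,14]. Since distinct branches cannot meet, the lemma follows. ∎

### 2.5. Response of the halo to a change of mass

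Fix $g>0$. Since $\ell\propto M^{-1}$ and $g\propto M^2$, the derivatives at fixed physical radius are

$$
f_M\equiv M\frac{\partial}{\partial M}\frac{\mathcal M(r)}M=xw-2f_g,\qquad N\equiv\frac{\partial\mathcal M(r)}{\partial M}=m+f_M,\tag{18}
$$

where $f_g=-g\,\partial_gm$. The corresponding relative density perturbations are denoted by $y_M$ and $y_N=1+y_M$. Our aim is to show that $0<f_M<xw$.

Differentiating (8) in $g$ gives $\mathcal Lf_g=-g\nu'$. For the dilation $f=xw$ one has $y=3-2xp$ and $\delta Q=2Q+xQ'$, whereas $f=m$ has $y=1$ and $\mathcal Lm=-Q'$. Hence

$$
\mathcal Lf_g=-g\nu'>0,\qquad \mathcal L(xw)=\frac m{x^2}-g\nu'>0,\qquad \mathcal Lf_M=Q',\qquad \mathcal LN=0.\tag{19}
$$

Define $J=\int f_MQ'=\mathcal H[f_M]$. The symmetry of $\mathcal L$ and Eq. (15) give $\int f_M\mathcal L(xw)=\int xwQ'=2K$. Combining these two integrals yields

$$
-g\int f_M\nu'=K-\frac J2,\qquad \int f_M\frac m{x^2}=K+\frac J2.\tag{20}
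$$

**Lemma 4.** *We have $N>0$ for $x>0$, and $y_N(0)>0$.*

*Proof.* The ratio $N/xw$ is continuous on $[0,\infty)$, equals $y_N(0)/3$ at the origin, and tends to infinity. Suppose that its minimum is $-\tau\le0$, attained at $a\ge0$. Then $\hat N=N+\tau xw$ is nonnegative, and its density perturbation $\hat y$ satisfies $\hat N(a)=\hat y(a)=0$ and $\hat y'(a)\ge0$. By (12) and (19), $T\hat y$ is nonincreasing.

Suppose first that $T\hat y(a)\le0$. The equation $(w\hat y')'=2w(g\nu\hat y-T\hat y)$ then makes $w\hat y'$ nonnegative and nondecreasing for $x>a$. As $w\hat y'\to0$, both $\hat y$ and $\hat N$ vanish beyond $a$. This contradicts $\hat N\to1$.

Suppose instead that $T\hat y(a)>0$. If $a=0$, then $\hat y''(0)=-\frac23T\hat y(0)<0$, and $\hat N$ becomes negative. If $a>0$, then $T\hat y>0$ on $[0,a]$. The maximum principle gives $\hat y>0$ on $[0,a)$, and so $\hat N(a)>0$. Both conclusions are contradictions. ∎

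**Lemma 5.** *Let $f$ be smooth and admissible, with $F=\mathcal Lf$ integrable. Put $\zeta=f/N$, so that $\zeta(\infty)=0$.*

*(i) If $F>0$ for $x>0$, then $\zeta>0$ on $[0,\infty)$.*

*(ii) If $F=Q'$, then $\zeta\ge\min\{\zeta(0),0\}$. If in addition $\zeta(0)>0$, then $\zeta>0$ everywhere.*

*Proof.* Let $\Psi(x)=\int_0^xNF$. From (13) and $\mathcal LN=0$ we obtain $B(N,f)-B(f,N)=-\Psi$.

Let $(a,b)$ be a maximal interval on which $\zeta'\ne0$. Then $\zeta'(a)=0$, also when $a=0$, and either $\zeta'(b)=0$ or $b=\infty$. Put $c=\zeta(a)-\zeta(b)$. Consider the admissible perturbation $t$ that equals $cN$ on $(0,a)$, equals $f-\zeta(b)N$ on $(a,b)$, and vanishes beyond $b$.

We apply (13) on each piece. There is no boundary term at $b$. At $a$ we have $(f,y)=\zeta(a)(N,y_N)$, so the boundary terms there add up to $-c\,B(N,f-\zeta(a)N)=c\Psi(a)$. Lemma 2 therefore gives

$$
0<\mathcal H[t]=c\Psi(a)+\int_a^b[\zeta-\zeta(b)]\Psi'=-\int_a^b\zeta'\Psi.\tag{21}
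$$

Each maximal interval of increase of $\zeta$ thus contains a point where $\Psi<0$. Each maximal interval of decrease contains a point where $\Psi>0$.

In case (i), $\Psi>0$, so $\zeta$ is nonincreasing. In case (ii), Lemma 1 shows that $\Psi$ changes sign at most once, and only from negative to positive. So $\zeta$ is first nondecreasing and then nonincreasing, where either part may be absent. In neither case can $f$ vanish on a half-line, since $F>0$ at large $x$. Both statements follow. ∎

Part (i), applied to $f_g$, gives $f_M<xw$ and $y_M(0)<3$. It also gives $f_M>0$ and $y_M(0)>0$ when $x_*=0$. When $x_*>0$ the source $Q'$ changes sign, and a quantitative estimate is needed.

**Lemma 6.** *For every $g>0$, one has $J\le2K$ and $gJ<1$.*

*Proof.* We apply the Cauchy–Schwarz inequality to (15) with $f=f_M$, retaining the last two terms of (14). Since $\mathcal H[f_M]=J$, this gives

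$$
J\le\int w\left[\frac{p'^2}{p'+g\nu}+\frac{2(p/x)^2}{p/x+g\nu}\right]\le\int wD=2K.\tag{22}
$$

If $x_*=0$, then $Q>Q(0)\ge-1/2g$ for $x>0$. By (16), $2gK<1$, and we are done.

Now let $x_*>0$. We know that $D(0)>0$, that $D'>0$ on $(0,x_*]$, and that $D\to0$ at infinity. Hence $D'$ has a first positive zero $x_1>x_*$. Values at $x_1$ will carry the subscript $1$. At this point $Q'=2pp'$, and (8) and (11) give

$$
x_1^2p_1p_1'+gw_1p_1=\frac{m_1}2,\qquad p_1'\ge\frac{p_1}{x_1}.\tag{23}
$$

In the denominators of (22) we keep only $g\nu$ for $x<x_1$, and drop $g\nu$ for $x>x_1$. Thus

$$
gJ\le\int_0^{x_1}(x^2p'^2+2p^2)+g\int_{x_1}^\infty wD.
$$

The two integrals are handled by the identities

$$
(x^2pp')'=x^2p'^2+2p^2+x^2pD',\qquad (wp)'=-w(D+2Q).
$$

Since $D'>0$ on $(0,x_1)$, these identities and (23) yield

$$
gJ\le x_1^2p_1p_1'+gw_1p_1-2g\int_{x_1}^\infty wQ=\frac{m_1}2-2g\int_{x_1}^\infty wQ.\tag{24}
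$$

For $x\ge x_1$ we have $h>0$, so $x^2Q'\ge2x_1^2p_1p_1'\ge2x_1p_1^2$. Moreover, $h_1>0$ means $-2gQ_1-1<2gp_1^2$. Integrating the bound on $Q'$ from $x_1$, we find

$$
x^2(-2gQ-1)<2gp_1^2\,x(2x_1-x)\le2gp_1^2x_1^2.
$$

Logarithmic concavity gives $\int_{x_1}^\infty\nu\le\nu_1/2p_1$. Using (23) once more,

$$
-2g\int_{x_1}^\infty wQ<1-m_1+gw_1p_1\le1-\frac{m_1}2.
$$

Substitution in (24) gives $gJ<1$. ∎

We can now treat the case $x_*>0$. Let $\zeta=f_M/N$, and suppose that $\tau=-\zeta(0)\ge0$. By Lemma 5(ii), $\hat f=f_M+\tau N$ is nonnegative. Its density perturbation $\hat y=(1+\tau)y_M+\tau$ vanishes at the origin. Therefore $\hat y''(0)\ge0$, and $T\hat y(0)\le0$.

The equation $\mathcal L\hat f=Q'$ reads $(T\hat y+Q)'=-\hat f/x^2\le0$. With Lemma 1, this gives

$$
T\hat y+Q\le Q(0)<-\frac1{2g}\qquad\text{for all }x.
$$

We multiply by $w$ and integrate. By (16) and (20),

$$
\int wT\hat y=g\int w\nu\hat y=(1+\tau)\Big(K-\frac J2\Big)+2\tau gI,
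$$

and the inequality becomes

$$
\tau\Big(K-\frac J2+2gI\Big)+\frac{1-gJ}{2g}<0.
$$

By Lemma 6 the first term is nonnegative and the second is positive, which is a contradiction. Hence $\zeta(0)>0$, and Lemma 5(ii) applies. For every $g>0$ we have thus proved

$$
0<f_M<xw\quad(x>0),\qquad 0<y_M(0)<3.\tag{25}
$$

### 2.6. Mass and gravitational properties of the static halos

**Theorem 1.** *For $l_a>0$, the first two relations in (2) hold for all $M>0$ and $0<\theta<1$, with optimal constants. At each $r>0$, the ratio $\mathcal M(r)/M$ increases strictly with $M$ and tends to $\mathcal M_{TF}(r)/M$. The bounds (3) hold.*

*Proof.* Equation (18) gives

$$
\frac{d\ln R_\theta}{d\ln M}=-\frac{f_M}{xw}\bigg|_{x=R_\theta/\ell},\qquad \frac{d\ln\rho_c}{d\ln M}=1+y_M(0).
$$

The inequalities and the monotonicity of $\mathcal M(r)/M$ therefore follow from (25).

To identify the limit we use Theorem 2.7 of [9]. It states that a positive radial energy minimizer exists for every mass, and that $\sqrt{\rho/M}\to\sqrt{\rho_{TF}/M}$ in $L^2\cap L^4$ as $M\to\infty$. By Lemma 3 this minimizer is our halo, so $\mathcal M/M\to\mathcal M_{TF}/M$.

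Since the densities are monotone in $r$, they also converge pointwise for $r>0$. Logarithmic concavity gives $\rho(r)\le\rho_c\le\rho(r)^2/\rho(2r)$. Letting $M\to\infty$ and then $r\to0$, we obtain $\rho_c/M\to\pi/4R^3$. Strict monotonicity now gives (3).

As $M\to0$, Lemma 3 shows that $f_g=O(g)$, and the two slopes tend to $-1$ and $4$. As $M\to\infty$, both $R_\theta$ and $\rho_c/M$ have finite positive limits. The slopes therefore cannot be bounded away from $0$ and $1$. ∎

Three physical consequences follow.

First, let $z_\theta\in(0,\pi)$ solve $\sin z-z\cos z=\pi\theta$. Then $R_\theta>z_\theta/k$, or

$$
m_\chi>\left(\frac{z_\theta^2\hbar^2l_a}{GR_\theta^2}\right)^{1/3}.\tag{26}
$$

The TF estimate of the particle mass used in [3,4] is thus a strict lower bound, whatever the importance of the quantum pressure.

Second, the rotation velocity $v=\sqrt{G\mathcal M/r}$ lies below its TF value at every radius, and it has exactly one maximum. Indeed, $d\ln v^2/d\ln r=xw/m-1$, and

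$$
\frac m{xw}=\int_0^1s^2\,\frac{\nu(sx)}{\nu(x)}\,ds
$$

increases strictly from $1/3$ to infinity, by Lemma 1.

Third, the mean density $\bar\rho_\theta$ inside $R_\theta$ obeys

$$
\beta\equiv-\frac{d\ln\bar\rho_\theta}{d\ln R_\theta}=3+\left|\frac{d\ln R_\theta}{d\ln M}\right|^{-1}>4.\tag{27}
$$

Deng *et al.* [15] argued that scalar field cores cannot reproduce the observed trend $\beta\approx1$. For repulsive contact interactions, and cores defined by a fixed mass fraction, Eq. (27) establishes this at every mass and coupling.

## 3. Lensing properties of the halos

Let $b$ be the impact parameter and $\Sigma(b)$ the surface density. Projecting spherical shells and integrating by parts, we obtain the mass inside a cylinder of radius $b$ and the central surface density,

$$
M_p(b)=\int_0^{\pi/2}\mathcal M\Big(\frac b{\cos\vartheta}\Big)\cos\vartheta\,d\vartheta,\qquad \Sigma_0=\frac1\pi\int\frac{\mathcal M(r)}{r^3}\,dr.\tag{28}
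$$

The deflection angle is $\hat\alpha=4GM_p/c^2b$. We work in the thin lens approximation [16], with a fixed critical surface density $\Sigma_{cr}$.

**Theorem 2.** *Let $l_a>0$.*

*(i) For each $b>0$, the ratio $\hat\alpha(b)/M$ increases strictly with $M$ to its TF value. The third relation in (2) holds with optimal constants, and $\Sigma_0<{\rm Si}(\pi)M/2R^2$, where ${\rm Si}$ is the sine integral.*

*(ii) There is a unique mass $M_{cr}$ for which $\Sigma_0=\Sigma_{cr}$, and*

$$
M_{cr}>\frac{2R^2\Sigma_{cr}}{{\rm Si}(\pi)}.\tag{29}
$$

*For $M\le M_{cr}$, every source has one image. For $M>M_{cr}$, there is exactly one Einstein ring and one radial critical curve, and an off-axis source has at most three images. The Einstein radius $b_E$ is smaller than its TF value, and $b_E^2/M$ increases strictly with $M$.*

*Proof.* The kernels in (28) are positive. Theorem 1 and monotone convergence therefore give the monotonicity and the TF limits in (i). Since $\int w/x^2=2\int m/x^3$, Eq. (25) implies

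$$
\frac{d\ln\Sigma_0}{d\ln M}=1+\frac{\int f_M/x^3}{\int m/x^3}\in(1,3).
$$

Optimality follows from the two limits, as in Theorem 1. In particular, $\Sigma_0$ increases from zero to infinity with $M$, which gives $M_{cr}$ and (29).

By Lemma 1, $\rho$ is logarithmically concave on $\mathbb R^3$. Prékopa's theorem [17] states that integration over one coordinate preserves this property. With $\kappa=\Sigma/\Sigma_{cr}$, the function $\Lambda=-d\ln\kappa/db$ is thus nondecreasing, and it is positive for $b>0$. The mean convergence $\bar\kappa=M_p/\pi b^2\Sigma_{cr}$ satisfies

$$
0<\bar\kappa-\kappa=\frac1{b^2}\int_0^bs^2\Lambda\kappa\,ds\le\frac{b\Lambda\bar\kappa}2.
$$

The lens map $b\mapsto b(1-\bar\kappa)$ has derivative $1-A$, where $A=2\kappa-\bar\kappa$. The last inequality gives

$$
\frac{dA}{db}=-2\Lambda\kappa+\frac{2(\bar\kappa-\kappa)}b\le-\Lambda A.
$$

Hence $A$ decreases strictly wherever it is positive. It starts at $\kappa(0)$ and tends to zero.

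If $\kappa(0)\le1$, the lens map is strictly increasing and there is one image. If $\kappa(0)>1$, the equation $A=1$ has exactly one positive root. The lens map, extended as an odd function of $b$, then has three monotone branches, and so there are at most three images.

Finally, $\bar\kappa$ decreases strictly with $b$, increases with $M$, and lies below its TF value. The root $b_E$ of $\bar\kappa=1$ is therefore unique, increasing in $M$, and smaller than its TF value. The quantity $\pi\Sigma_{cr}b_E^2/M=M_p(b_E)/M$ increases as well, because $M_p/M$ increases with both $b$ and $M$. ∎

The TF threshold of [3,5] is thus necessary for strong lensing at every coupling. Quantum pressure can never turn a subcritical halo into a strong lens.

## 4. The virial theorem and the accuracy of the Thomas–Fermi approximation

The virial relations (17), together with Lemma 6, also show how far the halo can lie below its TF bound. The gravitational energy is $E_{grav}=-GM^2W/\ell$, and its TF value is $E_{grav}^{TF}=-3GM^2/4R$.

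**Theorem 3.** *For $g\ge8$,*

$$
0<1-\frac{E_{grav}}{E^{TF}_{grav}}=\frac{2R}{3M^2}\int\frac{\mathcal M_{TF}^2-\mathcal M^2}{r^2}\,dr<\frac{2\pi}3\,\frac{4+\ln(g/8)}{\sqrt g}.\tag{30}
$$

*Proof.* The equality follows from (16), and positivity from (3). A mass-preserving variation $f$ changes the energies by $\delta K=\int fQ'$ and $\delta W=\int fm/x^2$. We take $f=g\,\partial_gm=(f_M-xw)/2$, and use (20) and $\int wm/x=W$. This gives

$$
\frac{d(gK)}{d\ln g}=\frac{gJ}2,\qquad \frac{d(\sqrt g\,W)}{d\ln g}=\frac{1}{2\sqrt g}\Big(gK+\frac{gJ}2\Big).
$$

The virial bound $K\le1/16$ gives $gK\le1/2$ at $g=8$. By Lemma 6, therefore, $gK\le\frac12+\frac12\ln(g/8)$ for $g\ge8$. Theorem 1 and monotone convergence give $\sqrt g\,W\to3/4\pi$ as $g\to\infty$. Integrating the second equation from $g$ to infinity, we obtain

$$
\frac3{4\pi}-\sqrt g\,W<\int_g^\infty\frac{1+\frac12\ln(s/8)}{2s^{3/2}}\,ds=\frac{4+\ln(g/8)}{2\sqrt g}.
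$$

Multiplication by $4\pi/3$ gives (30). ∎

The integrand in (30) is positive, so the estimate controls the mass profile in a weighted $L^1$ norm, without cancellations between different radii. Since $\sqrt g=2M\sqrt{Gm_\chi l_a}/\hbar$, it replaces the order-of-magnitude criterion of [3,4] by an explicit error of order $M^{-1}\ln M$. The constants in (30) have not been optimized.

## 5. Summary and conclusion

We have shown that adding mass to a repulsive condensate halo always makes it more concentrated. The logarithmic slopes of its radii, central density and central surface density lie strictly between their noninteracting and polytropic values. This holds even though, for $x_*>0$, the quantum force points inward in the central region.

The polytropic expressions of [3,4] thereby become exact inequalities for the full Gross–Pitaevskii–Poisson system. They bound the enclosed mass, rotation velocity, deflection angle and Einstein radius from above. They bound the size of the halo and the threshold mass for strong lensing from below. The error in the mass profile is controlled by (30).

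These results apply to isolated, nonrotating Newtonian condensates at zero temperature. Rotation, baryons and an uncondensed envelope are not included, and it remains to be determined which of the inequalities survive in their presence.

## References

1. R. Ruffini and S. Bonazzola, *Phys. Rev.* **187**, 1767 (1969).
2. C. G. Böhmer and T. Harko, *JCAP* **06**, 025 (2007).
3. T. Harko and F. S. N. Lobo, *Phys. Rev. D* **92**, 043011 (2015), arXiv:1505.00944.
4. F. S. N. Lobo and T. Harko, *Gravitational properties of Bose-Einstein condensate dark matter halos*, arXiv preprint (September 2025).
5. A. X. González-Morales, A. Diez-Tejedor, L. A. Ureña-López and O. Valenzuela, *Phys. Rev. D* **87**, 021301 (2013), arXiv:1211.6431.
6. P.-H. Chavanis, *Phys. Rev. D* **84**, 043531 (2011), arXiv:1103.2050.
7. P.-H. Chavanis and L. Delfini, *Phys. Rev. D* **84**, 043532 (2011), arXiv:1103.2054.
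8. F. A. Guzmán, E. Castellanos and J. Mastache, arXiv:2606.11545.
9. R. Molle, V. Moroz and G. Riey, *Normalised solutions and limit profiles of the defocusing Gross–Pitaevskii–Poisson equation*, arXiv:2308.04527.
10. S. Chandrasekhar, *Astrophys. J.* **139**, 664 (1964).
11. W. Leighton and Z. Nehari, *Trans. Amer. Math. Soc.* **89**, 325 (1958).
12. R. L. Frank and E. Lenzmann, *Acta Math.* **210**, 261 (2013).
13. E. H. Lieb, *Stud. Appl. Math.* **57**, 93 (1977).
14. P. Choquard, J. Stubbe and M. Vuffray, *Differential Integral Equations* **21**, 665 (2008).
15. H. Deng, M. P. Hertzberg, M. H. Namjoo and A. Masoumi, *Phys. Rev. D* **98**, 023513 (2018), arXiv:1804.05921.
16. P. Schneider, J. Ehlers and E. E. Falco, *Gravitational Lenses* (Springer, 1992).
17. A. Prékopa, *Acta Sci. Math. (Szeged)* **34**, 335 (1973).
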